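\documentclass[12pt,leqno]{amsart}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\RR}{\mathbb R}
\newcommand{\HH}{\mathcal H}
\newcommand{\GG}{\mathcal G}
\newcommand{\Ball}{\mathbb B}
\newcommand{\tr}{\mathsf t}
\newcommand{\dimH}{\dim_{\mathrm H}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\renewcommand{\labelenumi}{(\roman{enumi})}

\title{The exact mass spectrum of planar Brownian level sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let \(L_x\) be the set of times at which planar Brownian motion visits \(x\), and let \(h\) be a Hausdorff gauge for which \(\liminf_{r\to0^+}h(r)\log(1/r)\) is positive and finite. We prove that the values \(\HH^h(L_x)\) fill a deterministic closed interval \([0,m_h]\), and that the points with \(\HH^h(L_x)=m\) form a set of dimension \(2(1-m/m_h)\). One event of probability one serves all gauges, masses and time intervals. The constant \(m_h\) is given by an entropy minimization over finite Galton--Watson trees. It is not determined by the lower limit above.
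\end{abstract}

\maketitle

\section{Introduction}

Dvoretzky, Erd\H{o}s and Kakutani \cite{DEK} discovered that planar Brownian motion has points of uncountable multiplicity. The corresponding sets of times all have dimension zero \cite{Kaufman}, and Taylor \cite[Problem~5]{Taylor} asked which Hausdorff gauges can detect them.

Throughout, \(B\) is a standard planar Brownian motion with \(B_0=0\), and \(\mathcal I\) is the class of nondegenerate subintervals of \([0,\infty)\), bounded or not. For \(I\in\mathcal I\), put \(L_x(I)=\{t\in I:B_t=x\}\) and \(L_x=L_x([0,\infty))\). By a gauge we mean a right-continuous nondecreasing function \(h\ge0\) on an interval \([0,r_h)\) that vanishes exactly at \(0\). Its Hausdorff measure is \(\HH^h\). We set
\[
 \Lambda(h)=\liminf_{r\to0^+}h(r)\log(1/r),\quad h_0(r)=\frac1{\log(1/r)}.
\]

Cammarota and M\"orters \cite{CM} treated the gauges \(h_0^\alpha\) with \(\alpha\ne1\), using the measures of Bass, Burdzy and Khoshnevisan \cite{BBK}. Taylor's question was answered in full by Zhao and Zhao \cite[Theorem~1.1]{ZZ}. They found constants \(0<m_B\le C_0<\infty\) such that, almost surely, for all \(I\in\mathcal I\) and all \(h\) with \(\Lambda(h)<\infty\),
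\begin{equation}\label{eq:ZZ}
 \sup_x\HH^{h_0}(L_x(I))=m_B,\quad
 m_B\Lambda(h)\le\sup_x\HH^h(L_x(I))\le C_0\Lambda(h).
\end{equation}
They also showed that some level set has infinite measure when \(\Lambda(h)=\infty\). For the gauge \(h_0\), they proved that the dimension \(D(m)\) of \(\{x:\HH^{h_0}(L_x(I))>m\}\) is a deterministic, decreasing, bi-Lipschitz function on \([0,m_B]\). For each fixed \(m\in(0,m_B)\), they showed that the points of mass exactly \(m\) almost surely have dimension \(D(m)\) as well. They left open the form of \(D\), the attainment of \(m_B\), the existence of one event for all masses, and the value of \(m_B\).

Our main theorem answers the first three questions, and does so for every gauge in the critical class \(\GG_c=\{h:0<\Lambda(h)<\infty\}\). Write
\[
 \mathcal X^h_m(I)=\{x:\HH^h(L_x(I))=m\},\quad
 \mathcal T^h_m(I)=\{x:\HH^h(L_x(I))\ge m\}.
\]

\begin{theorem}\label{thm:main}
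There are deterministic constants \(m_h\in(0,\infty)\), \(h\in\GG_c\), and an event of probability one on which every \(h\in\GG_c\) and \(I\in\mathcal I\) satisfy the following.
\begin{enumerate}
\item \(\{\HH^h(L_x(I)):x\in\RR^2\}=[0,m_h]\).
\item If \(0<m\le m_h\) and the open set \(U\) meets \(B(I)\), then \(\mathcal X^h_m(I)\cap U\ne\varnothing\) and
\[
 \dimH\bigl(\mathcal X^h_m(I)\cap U\bigr)=\dimH\mathcal T^h_m(I)=2\Bigl(1-\frac m{m_h}\Bigr).
\]
\end{enumerate}
\end{theorem}

\begin{remark}
In particular, \(m_{h_0}=m_B\) is attained and \(D(m)=2(1-m/m_B)\). A linear spectrum is also known for the thick points of the occupation measure \cite{DPRZ}, where the parameter is a different one.
\end{remark}

We now describe \(m_h\). Our trees are locally finite rooted plane trees, with the root in generation \(0\). Given \(u\in(0,\infty)^K\), a tree of height \(K\) \emph{carries} \(u\) if some probability measure on generation \(K\) gives mass at most \(u_j\) to the descendants of each vertex of generation \(j\), for \(1\le j\le K\). Here a vertex counts among its own descendants. For a law \(Q\) on trees, \(Q_j\) is the law of generations \(0,\dots,j\), and \(H(\cdot\mid\cdot)\) denotes relative entropy.

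For an integer \(q\ge5\), let \(\lambda=1+1/q\) and \(K=q^2(4^q-1)\). Let \(P\) be the law of the Galton--Watson tree whose offspring distribution is geometric on \(\{0,1,\dots\}\) with mean \(1/\lambda\). Define
\[
 G_q(u)=\inf_Q\max_{1\le j\le K}\frac{H(Q_j\mid P_j)}{\lambda^j+q^3},
\]
where \(Q\) ranges over the finitely supported laws on trees that carry \(u\).

\begin{theorem}\label{thm:formula}
For each \(h\in\GG_c\), as \(q\to\infty\),
\[
 \frac{\Lambda(h)}{2m_h}=\limsup_{b\to\infty}
 G_q\biggl(\Bigl(\frac{4b\,h(e^{-2b\lambda^j})}{\Lambda(h)}\Bigr)_{1\le j\le K}\biggr)+O(q^{-1/2}).
\]
In particular, \(1/(2m_B)=G_q\bigl((2\lambda^{-j})_{1\le j\le K}\bigr)+O(q^{-1/2})\).
\end{theorem}

\begin{remark}
Thus \(1/(2m_B)\) is the limit of the values of explicit convex problems. We have not obtained a closed form or a numerical value for \(m_B\).
\end{remark}

If \(h(r)\log(1/r)\) converges, then \(\HH^h=\Lambda(h)\HH^{h_0}\), so \(m_h=m_B\Lambda(h)\). One might expect this identity for every critical gauge. It is false.

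\begin{theorem}\label{thm:oscillating}
There is a gauge \(h\) with \(\Lambda(h)=1\) and \(m_h\ge\frac65m_B\).
\end{theorem}

The proofs use the tree formed by the crossings of shrinking annuli around a point. The use of crossing counts and their conditional decoupling goes back to \cite{DPRZ}; see \cite{BK} for their Galton--Watson structure. We need the whole tree, since the Hausdorff measure corresponds to a maximal flow through it. In Section~\ref{sec:upper}, we cut a tree with a large flow into many pieces of unit flow and apply the method of types. This gives an upper bound that is uniform in the gauge.

For the lower bound, nested return intervals appear in \cite{DEK,MP,ZZ}. We replace these binary constructions by general laws on trees. Section~\ref{sec:realization} realizes many such laws at once. The likelihood ratios there are in the spirit of \cite{AHS}, and the simultaneous treatment follows the idea used for inhomogeneous Mandelbrot measures in \cite{AB}. Section~\ref{sec:construction} joins nearly optimal finite trees into an infinite tree of exactly optimal cost. Exact optimality gives both the attainment of \(m_h\) and the exact masses in Section~\ref{sec:spectrum}. The only result of \cite{ZZ} that we use is \eqref{eq:ZZ}.

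\section{Preliminaries on trees and crossings}

\subsection{The entropy problem}

A \emph{grid} is a finite or infinite increasing sequence \(s=(s_{-1},s_0,s_1,\dots)\) of positive numbers, called levels, whose gaps \(g_j=s_j-s_{j-1}\) satisfy \(g_j\le g_{j+1}\le2g_j\). Put
\[
 p_j=\frac{g_j}{g_j+g_{j+1}}\in[1/3,1/2].
\]
Under the law \(P\) associated with \(s\), vertices reproduce independently, and a vertex of generation \(j\) has \(\ell\) children with probability \(p_j^\ell(1-p_j)\). If \(z_i\) is the size of generation \(i\) of a tree \(\tr\), then
\begin{equation}\label{eq:P}
 P_j(\tr)=\prod_{i<j}p_i^{z_{i+1}}(1-p_i)^{z_i}.
\end{equation}
The law \(P\) is unchanged when \(s\) is multiplied by a constant. By the gambler's ruin formula, it describes the nested upcrossings of the intervals \([s_{j-1},s_j]\) by a linear Brownian motion started at \(s_0\) and killed at \(s_{-1}\).

Let \(q\ge5\). We always write \(\lambda=1+1/q\). A \emph{\(q\)-pattern} of length \(K\ge1\) is a sequence \(y=(y_{-1},\dots,y_K)\) with \(y_0=1\), in which each ratio \(y_j/y_{j-1}\) is \(1+1/q\) or \(1+1/(q+1)\). It is a grid, because successive ratios \(1+1/a\) and \(1+1/a'\) give \(g_{j+1}/g_j=(a+1)/a'\). Define
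\[
 \Gamma_q(y,u)=\inf_Q\max_{1\le j\le K}\frac{H(Q_j\mid P_j)}{y_j+q^3},
\]
where \(P\) is associated with \(y\), and \(Q\) ranges over the finitely supported laws on trees carrying \(u\). This number is finite and nonincreasing in \(u\). For \(h\in\GG_c\), let \(u^h(y,b)\) have entries \(4b\,h(e^{-2by_j})/\Lambda(h)\), and set
\[
 \gamma_q(h)=\sup_y\limsup_{b\to\infty}\Gamma_q\bigl(y,u^h(y,b)\bigr),\quad
 \gamma(h)=\limsup_{q\to\infty}\gamma_q(h).
\]
The supremum is over \(q\)-patterns of all lengths. Let \(\gamma_q^*(h)\le\gamma_q(h)\) be the term that corresponds to \(y_j=\lambda^j\) and \(K=q^2(4^q-1)\). This is the upper limit in Theorem~\ref{thm:formula}.

We shall prove Theorem~\ref{thm:main} with \(m_h=\Lambda(h)/(2\gamma(h))\). Multiplying \(h\) by a constant does not change \(\gamma(h)\). Until Subsection~\ref{sec:oscillating}, we therefore normalize and write
\[
 \Lambda(h)=4,\quad \kappa(t)=h(e^{-2t}).
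\]
Then \(u^h(y,b)_j=b\kappa(by_j)\), and \(\kappa(t)\ge3/(2t)\) for large \(t\).

Let \(\tr^1,\dots,\tr^n\) be trees of height \(j\). Suppose that, for each \(i<n\), the path of last children in \(\tr^i\) and the path of first children in \(\tr^{i+1}\) both reach generation \(j\). The \emph{gluing} of the sequence is obtained by identifying these two paths for each \(i<n\). This removes \(n-1\) vertices from every generation. Since \(p_i(1-p_i)\ge2/9>e^{-2}\), formula \eqref{eq:P} shows that the gluing \(\tr\) satisfies
\begin{equation}\label{eq:glue}
 P_j(\tr)\le e^{2jn}\prod_{i=1}^nP_j(\tr^i).
\end{equation}

\begin{lemma}\label{lem:cut}
Let \(\tr\) have height \(K\). Suppose that a measure of integer total mass \(n\ge1\) on generation \(K\) gives at most \(u_j\) to the descendants of each vertex of generation \(j\), for \(1\le j\le K\). Then \(\tr\) is the gluing of \(n\) trees that carry \(u\). For each \(j\le K\), its truncation at generation \(j\) is the gluing of their truncations.
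\end{lemma}
\begin{proof}
List the vertices in depth-first order. For \(1\le i<n\), let \(v_i\) be the first vertex at which the cumulative mass is at least \(i\); it lies in generation \(K\). Let \(v_0\) be the root and \(v_n\) the last vertex. Let \(\tr^i\) consist of the vertices from \(v_{i-1}\) to \(v_i\), together with the ancestors of \(v_{i-1}\). This is a tree. For \(i<n\), the path to \(v_i\) is the path of last children in \(\tr^i\) and the path of first children in \(\tr^{i+1}\). This proves both gluing statements. The part of the measure between cumulative masses \(i-1\) and \(i\) shows that \(\tr^i\) carries \(u\).
\end{proof}

\subsection{Brownian crossings}

Open disks \(D_j\) of radii \(e^{-s_j}\) are \emph{nested} if each \(\overline D_j\) lies in the disk concentric with \(D_{j-1}\) of half its radius. A \emph{\(D_j\)-crossing} is a closed time interval that begins when \(B\) hits \(\overline D_j\) and ends at the next exit from \(D_{j-1}\). The following crossing begins at the next hit of \(\overline D_j\). Each \(D_{j+1}\)-crossing lies in a unique \(D_j\)-crossing, which we call its parent. Children are ordered by time.

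\begin{lemma}\label{lem:crossing}
Suppose that \(D_{j-1},D_j,D_{j+1}\) are nested and that \(g_j\) exceeds a suitable absolute constant. From any point of \(\partial D_j\), Brownian motion hits \(\overline D_{j+1}\) before \(\partial D_{j-1}\) with probability \(p_j+O(1/g_j)\). Given both spatial endpoints, a \(D_j\)-crossing has \(\ell\) children with probability
\[
 p_j^\ell(1-p_j)\exp\bigl(O((\ell+1)/g_j)\bigr).
\]
The implied constants are absolute.
\end{lemma}
\begin{proof}
The distances from the center of \(D_{j+1}\) to points of \(\partial D_j\) and \(\partial D_{j-1}\) are within a factor \(2\) of \(e^{-s_j}\) and \(e^{-s_{j-1}}\), respectively. Comparison with concentric annuli \cite[Theorem~3.18]{MP} gives the first assertion. For a fixed boundary point, the Poisson kernel of \(D_{j-1}\) varies over \(\overline D_j\) by a factor \(1+O(e^{-g_j})\). Hence the first assertion also holds for the motion conditioned on its exit point from \(D_{j-1}\). Apply the strong Markov property of this motion at the end of each child.
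\end{proof}

Two standard facts convert radii into durations. Almost surely, for every \(T<\infty\), \(\lambda>1\) and all small \(\rho\),
\begin{gather}
 |B_t-B_{t'}|\le\rho\log(1/\rho)\quad\text{if }t,t'\le T\text{ and }|t-t'|\le\rho^2,\label{eq:levy}\\
 \text{no subinterval of \([0,T]\) of length \(\rho^{2/\lambda}\) is mapped into a closed disk of radius \(\rho\).}\label{eq:slow}
\end{gather}
The first follows from L\'evy's modulus of continuity. For the second, the probability of staying within \(4\rho\) of the starting point for time \(\rho^{2/\lambda}/8\) is at most \(\exp(-c\rho^{2/\lambda-2})\). A union bound over a time mesh and Borel--Cantelli along dyadic \(\rho\) give \eqref{eq:slow}.

\section{A uniform upper bound}\label{sec:upper}

We bound a set function larger than \(\HH^h\), which will be needed for Theorem~\ref{thm:oscillating}. It uses covers with restricted diameters, as in the intermediate dimensions of \cite{FFK}. Define
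\[
 \widetilde\HH^h(E)=\inf_{C>1}\liminf_{\delta\to0^+}
 \inf\Bigl\{\sum_ih(|J_i|):E\subseteq\bigcup_iJ_i,\ \delta^C\le|J_i|\le\delta\Bigr\},
\]
where the \(J_i\) are intervals. Clearly \(\widetilde\HH^h\ge\HH^h\).

\begin{proposition}\label{prop:upper}
Almost surely, the following holds for all \(h\) with \(\Lambda(h)=4\), all \(T,M\in(0,\infty)\) and all \(q\ge5\). Put
\[
 \beta_q=(1-4/q)M\gamma_q(h)-3(1+M)q^{-1/2}.
\]
The set \(\{x:\widetilde\HH^h(L_x([0,T]))>M\}\) is empty if \(\beta_q>2\), and has dimension at most \(2-\beta_q\) otherwise. Consequently, the same holds with \(M\gamma(h)\) in place of \(\beta_q\).
\end{proposition}
\begin{proof}
Fix integers \(R\ge1\) and \(q\ge5\), a \(q\)-pattern \(y\) of length \(K\), and rationals \(M,c>0\) with
\[
 \beta=(1-4/q)Mc-3(1+M)q^{-1/2}>0.
\]
There are countably many such choices, and constants below may depend on them. For a large integer \(N\), put \(s_j=Ny_j\) and \(n=\lfloor MN/\lambda^3\rfloor\).

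Given \(x\), let \(D_j\) have radius \(e^{-s_j}\) and be centered at a point of \(\frac1{10}e^{-s_j}\mathbb Z^2\) nearest to \(x\), for \(0\le j\le K\). These disks are nested and contain \(x\). We consider only those \(x\) for which \(\overline D_0\subseteq\Ball(0,R)\setminus\{0\}\), where \(\Ball\) denotes an open disk. The number of possible chains \((D_0,\dots,D_j)\) is \(O(e^{2s_j})\). Let \(\tau_R\) be the exit time of \(\Ball(0,R)\). Let \(\tr(x)\) be the tree with a formal root whose generation \(j\), for \(1\le j\le K\), consists of the \(D_j\)-crossings before \(\tau_R\).

\emph{Step 1: the size of the tree.}
From \(\partial D_{j-1}\), the probability of reaching \(\overline D_j\) before \(\tau_R\) is at most
\[
 \frac{s_{j-1}+\log(4R)}{s_j}\le1-\frac1{q+3}
\]
for large \(N\). Hence \(\PP(z_j>8qs_j)=O(e^{-3s_j})\). By Borel--Cantelli, almost surely, for all large \(N\) and all \(x\) under consideration,
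\begin{equation}\label{eq:size}
 z_j(\tr(x))\le8qs_j,\quad1\le j\le K.
\end{equation}
If such a tree is a gluing of \(n\) trees, these have \(O(n)\) vertices in total. We can thus fix \(S\), independent of \(N\), so that at most \(n/q\) of them have more than \(S\) vertices.

\emph{Step 2: a rare event.}
For a chain \((D_0,\dots,D_j)\), let \(E_j\) be the event that the tree truncated at generation \(j\) satisfies \eqref{eq:size} and is a gluing of \(n\) trees with the following property. Some subfamily of at least \((1-1/q)n\) of them, each with at most \(S\) vertices, has an empirical law \(\pi\) with
\[
 H(\pi\mid P_j)\ge c(y_j+q^3).
\]
A truncated tree \(\tr\) prescribes the successive inward and outward steps from the circles \(\partial D_i\), \(1\le i<j\). There are \(O(N)\) such steps, and the gaps are of order \(N\). By Lemma~\ref{lem:crossing} and the strong Markov property, the probability of \(\tr\) is at most
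\[
 C\prod_{1\le i<j}p_i^{z_{i+1}}(1-p_i)^{z_i}\le2C\,3^{z_1}P_j(\tr),\quad z_1\le12qN.
\]
Now apply \eqref{eq:glue} and sum over the sequences of \(n\) trees. There are at most \(2^n\) subfamilies and polynomially many laws \(\pi\). Moreover, \(n'\) independent samples from \(P_j\) have empirical law \(\pi\) with probability at most \(e^{-n'H(\pi\mid P_j)}\); see \cite[Section~2.1.1]{DZ}. Therefore
\[
 \PP(E_j)\le\exp\bigl(14qN+3jn-(1-1/q)nc(y_j+q^3)+o(N)\bigr).
\]
We have \(14q\le3q^{-1/2}(y_j+q^3)\) and
\[
 j\le(q+2)\log y_j\le(q+2)\sqrt{y_j}\le q^{-1/2}(y_j+q^3).
\]
Since \((1-1/q)\lambda^{-3}\ge1-4/q\), it follows that
\[
 \PP(E_j)\le\exp\bigl(-\beta N(y_j+q^3)+o(N)\bigr)\le\exp(-\beta s_j+o(N)).
\]
Let \(F\) be the set of \(x\) for which some \(E_j\) occurs at infinitely many \(N\). If \(\alpha\ge0\) and \(\alpha+\beta>2\), the sum of \(e^{-\alpha s_j}\mathbf 1_{E_j}\) over all \(N\), \(j\) and chains has finite mean. Covering \(F\) by the corresponding disks \(D_j\) shows that, almost surely, \(\dimH F\le2-\beta\) if \(\beta\le2\), and \(F=\varnothing\) if \(\beta>2\).

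\emph{Step 3: points of large mass.}
We work on the intersection of the probability-one events above, none of which involves a gauge. Let \(c<\gamma_q(h)\), and choose \(y\) such that \(\Gamma_q(y,u^h(y,b))>c\) for arbitrarily large \(b\). Suppose that \(\widetilde\HH^h(L_x([0,T]))>M\). Then \(x\ne0\), since \(L_0=\{0\}\) almost surely. Choose \(R>|x|\) with \(\tau_R>T\). For a large \(b\) as above, take \(N=\lceil\lambda^2b\rceil\le\lambda^3b\).

By \eqref{eq:slow}, each \(D_j\)-crossing has length at most \(e^{-2s_{j-1}/\lambda}\le e^{-2by_j}\). Enlarge it to the latter length. Any set of nonroot vertices that separates the root of \(\tr(x)\) from generation \(K\) then gives a cover of \(L_x([0,T])\), with lengths in \([\delta^{y_K},\delta]\) for \(\delta=e^{-2b}\). For large \(b\), this cover costs more than \(M\).

Give each vertex of generation \(j\) the capacity \(b\kappa(by_j)\). Every separating set then has total capacity at least \(Mb\ge n\). The max-flow min-cut theorem supplies the measure required by Lemma~\ref{lem:cut}. Thus \(\tr(x)\) is a gluing of \(n\) trees carrying \(u^h(y,b)\). Let \(Q\) be the empirical law of those with at most \(S\) vertices. By the definition of \(\Gamma_q\), some \(j\) satisfies \(H(Q_j\mid P_j)>c(y_j+q^3)\). Hence \(E_j\) occurs, and \(x\in F\).

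Take the union over \(R\), and approximate \(M\) and \(\gamma_q(h)\) from below by rationals. The last assertion follows by letting \(q\to\infty\) along a sequence with \(\gamma_q(h)\to\gamma(h)\).
\end{proof}

\section{Points with prescribed crossing trees}\label{sec:realization}

For a law \(Q\) on infinite trees and an infinite grid \(s\), put
\[
 \|Q\|_j=\sup_\tr\frac{Q_j(\tr)}{P_j(\tr)},
\]
which is nondecreasing in \(j\). We call \((s,Q)\) a \emph{scheme} if, for all \(j\ge0\),
\begin{equation}\label{eq:scheme}
 g_j\ge s_j^{9/10},\quad z_j\le s_j^{11/10}\ \ Q\text{-a.s.},\quad
 \log\|Q\|_{j+1}\le2s_{j-1}-s_{j+1}^{9/10}.
\end{equation}
Its \emph{initial part} of level \(s_j\) is \((s_{-1},\dots,s_j,Q_j)\). Let \(N_0\) be a large absolute constant. A \emph{family} is a set of schemes with common values of \(s_{-1}\ge N_0\) and \(s_0\), which has at most \(e^{\sqrt N}\) distinct initial parts of level at most \(N\), for every \(N\ge s_0\). A family may be uncountable.

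The support of \(Q\) consists of the trees all of whose truncations have positive probability. A scheme has \emph{\(h\)-mass at least \(M\)} if there are numbers \(a_j>0\) with
\[
 \liminf_{j\to\infty}\kappa(s_{j+1})/a_j\ge M
\]
such that each tree in the support has a probability measure on its infinite rays that gives at most \(a_j\) to the rays through any vertex of generation \(j\).

\begin{proposition}\label{prop:realize}
Fix a family. Almost surely, for every scheme \((s,Q)\) in it and every \(I\in\mathcal I\), there is a nonzero finite measure \(\nu\) on \(\RR^2\) with the following properties.
\begin{enumerate}
\item Whenever the scheme has \(h\)-mass at least \(M>0\), we have \(\HH^h(L_x(I))\ge M\) for all \(x\in\operatorname{supp}\nu\).
\item If \(s_{j+1}/s_j\to1\) and \(a=\limsup_js_j^{-1}\log\|Q\|_j\), then
\[
 \iint|x-x'|^{-\alpha}\,\nu(\mathrm dx)\,\nu(\mathrm dx')<\infty,\quad0<\alpha<2-a.
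\]
\end{enumerate}
\end{proposition}
\begin{proof}
All constants in this proof are absolute.

\emph{Step 1: disks and weights.}
Fix a scheme. Place at least \(ce^{2s_{-1}}\) disks of radius \(e^{-s_{-1}}\) in \(\Ball((1/2,0),1/4)\); these form generation \(-1\). In each disk of generation \(j-1\), place the same number, at least \(ce^{2g_j}\), of nested disks of radius \(e^{-s_j}\). We keep the disks of generation \(j\) at mutual distances at least \(e^{-s_j}\), and use a fixed rule depending only on \(s_{-1},\dots,s_j\). If \(1/\sigma_j\) is their total number, then \(\sigma_j\le C^{j+2}e^{-2s_j}\).

Let \(D\) have generation \(j\ge0\), with ancestors \(D_{-1},D_0,\dots,D_j=D\). Let \(A(D_0)\) be the event that \(B\) hits \(\overline D_0\) before leaving the unit disk. Its probability is at least \(c/s_0\). On this event, let \(\tr(D)\) consist of the first \(D_0\)-crossing and its descendants down to generation \(j\).

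For a vertex \(v\) of \(\tr(D)\) of generation less than \(j\), consider a crossing conditioned to have the same spatial endpoints as \(v\). Let \(\pi_v>0\) be the probability that it has as many children as \(v\). Define
\[
 Z(D)=\frac{\mathbf 1_{A(D_0)}}{\PP(A(D_0))}\,\frac{Q_j(\tr(D))}{\prod_v\pi_v}.
\]
The first condition in \eqref{eq:scheme} gives \(j+1\le10s_j^{1/10}\). When \(Z(D)>0\), the first two conditions give
\[
 \sum_{i<j}\frac{z_i+z_{i+1}}{g_i}\le Cs_j^{3/10}.
\]
Lemma~\ref{lem:crossing} therefore yields \(Z(D)\le\|Q\|_j\exp(Cs_j^{3/10})\). For disks \(D\) of generation \(j\) or \(j+1\), it follows that
\begin{equation}\label{eq:eps}
 \sigma_{j-1}Z(D)\le\varepsilon_j:=\|Q\|_{j+1}\exp\bigl(-2s_{j-1}+Cs_{j+1}^{3/10}\bigr)
 \le\exp\bigl(-\tfrac12s_{j+1}^{9/10}\bigr).
\end{equation}
The last step uses the third condition in \eqref{eq:scheme} and the choice of \(N_0\).

\emph{Step 2: orthogonality.}
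Let \(D\) have generation \(j\ge0\) and parent \(D^-\). Let \(\mathcal A_D\) be generated by the successive pieces of the path outside the \(D\)-crossings, endpoints included. Given \(\mathcal A_D\), the \(D\)-crossings are independent Brownian paths conditioned on their exit points from \(D^-\). Both \(\tr(D)\) and \(Z(D)\) are \(\mathcal A_D\)-measurable.

Let \(D'\) be a child of \(D\). The conditional probability of any value of \(\tr(D')\) is the product of the new factors \(\pi_v\) in \(Z(D')\). Summing over these values gives \(\EE(Z(D')\mid\mathcal A_D)=Z(D)\). In particular, every weight has mean one, and
\[
 \Delta(D)=\sum_{D'\text{ child of }D}\sigma_{j+1}Z(D')-\sigma_jZ(D)
 \quad\text{satisfies}\quad\EE(\Delta(D)\mid\mathcal A_D)=0.
\]
Let \(\widetilde D\) be a disk of generation \(j\) with a different parent. The variable \(\Delta(\widetilde D)\) depends only on the order and positions of the hits of circles that are disjoint from \(\overline{D^-}\). The path stays in \(\overline{D^-}\) during each \(D\)-crossing, so \(\Delta(\widetilde D)\) is \(\mathcal A_D\)-measurable. Hence \(\Delta(D)\) and \(\Delta(\widetilde D)\) are orthogonal.

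For a disk \(V\) of generation at most \(j\), let \(W_j(V)\) be the sum of \(\sigma_jZ(D)\) over the disks \(D\subseteq V\) of generation \(j\). Let \(W_j\) be the sum over all disks of generation \(j\). If \(V\) has generation \(j-1\) or \(j\), then \eqref{eq:eps} bounds \(W_j(V)\) and \(W_{j+1}(V)\) by \(\varepsilon_j\). Thus
\[
 \EE\bigl(W_{j+1}(V)-W_j(V)\bigr)^2\le\varepsilon_j\,\EE\bigl(W_{j+1}(V)+W_j(V)\bigr).
\]
Summation and orthogonality give, for every \(k\le j\),
\begin{equation}\label{eq:L2}
 \EE(W_{j+1}-W_j)^2\le2\varepsilon_j,\quad
 \EE\sum_{V\text{ of generation }k}\bigl(W_{j+1}(V)-W_j(V)\bigr)^2\le2\varepsilon_j.
\end{equation}

\emph{Step 3: all schemes at once.}
The variables in \eqref{eq:L2} depend on the scheme only through its initial part of level \(s_{j+1}\). Also, \(W_0\) is common to the family. Let
\[
 X=W_0-\sum|W_{j+1}-W_j|,
\]
where the sum is over all distinct initial parts with last index \(j+1\ge1\). By \eqref{eq:eps} and \eqref{eq:L2},
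\[
 \EE X\ge1-\sum_{N\ge s_0}\sqrt2\exp\bigl(\sqrt N-\tfrac14(N-1)^{9/10}\bigr)>0
\]
if \(N_0\) is large. Hence \(\PP(X>0)>0\). Markov's inequality and Borel--Cantelli also show that, almost surely, all but finitely many initial parts satisfy
\begin{equation}\label{eq:BC}
 \sum_{V\text{ of generation }k}\bigl(W_{j+1}(V)-W_j(V)\bigr)^2\le e^{2\sqrt{s_{j+1}}}\varepsilon_j,
 \quad-1\le k\le j.
\end{equation}
Call the path \emph{successful} if this holds and \(X>0\).

On a successful path, for every scheme, each \(W_j(V)\) converges as \(j\to\infty\). The limits define a finite measure \(\nu\) on the Cantor set determined by the disks, with total mass at least \(X>0\).

Assume the hypotheses of (ii), with \(a<2\). Then the right side of \eqref{eq:BC} is at most \(e^{-(2-a-o(1))s_j}\). For \(V\) ranging over generation \(k\), we have \(\sum_VW_k(V)^2\le\varepsilon_kW_k\). Minkowski's inequality now gives
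\[
 \sum_V\nu(V)^2\le e^{-(2-a-o(1))s_k}.
\]
Distinct disks of generation \(k+1\) are at distance at least \(e^{-s_{k+1}}\). So the energy in (ii) is at most a finite constant plus \(\sum_ke^{\alpha s_{k+1}}\sum_V\nu(V)^2<\infty\).

\emph{Step 4: time intervals and masses.}
Fix a rational \(t\ge0\), and consider the Brownian motions \(r\mapsto i(B_{t+r/i^2}-B_t)\), \(i\ge1\). They are successful with the same positive probability. Success of the \(i\)th depends only on the increments of \(B\) from time \(t\) until it leaves \(\Ball(B_t,1/i)\). By Blumenthal's zero--one law, infinitely many are successful almost surely.

Given \(I\), take a rational \(t\) in its interior and a successful \(i\) for which this exit time lies in \(I\). Transfer the disks and \(\nu\) back to the original coordinates. Property (ii) is preserved.

A point \(x\in\operatorname{supp}\nu\) lies in a nested sequence of disks \(D_j\). All weights \(Z(D_j)\) are positive, since the descendants of a disk of weight zero have weight zero. Hence the crossing tree along these disks is in the support of \(Q\). Each of its rays is a decreasing sequence of compact intervals, whose intersection lies in \(L_x(I)\). Map the ray to the first point of this intersection, and let \(\mu\) be the image of the probability measure on the rays.

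Between two crossings of generation \(j\), the path travels a distance at least \(e^{-s_{j-1}}/(2i)\). Since \(g_j\ge s_j^{9/10}\), \eqref{eq:levy} shows that this takes longer than \(e^{-2s_j}\) for large \(j\). An interval \(J\) with \(e^{-2s_{j+1}}<|J|\le e^{-2s_j}\) therefore meets at most one such crossing, and
\[
 \mu(J)\le a_j\le\frac{a_j}{\kappa(s_{j+1})}\,h(|J|).
\]
Also \(a_j\to0\), so \(\mu\) has no atoms. The mass distribution principle gives (i).
\end{proof}

\section{Trees of minimal cost}\label{sec:construction}

\begin{proposition}\label{prop:construct}
There is a countable collection of families with the following property. Let \(\Lambda(h)=4\), \(\gamma=\gamma(h)<\infty\) and \(M>0\).
\begin{enumerate}
\item If \(M\gamma\le2\), one of the families contains a scheme of \(h\)-mass at least \(M\) with \(s_{j+1}/s_j\to1\) and \(\limsup_js_j^{-1}\log\|Q\|_j\le M\gamma\).
\item For some \(C=C(M,\gamma)\) and all large \(q\), one of the families contains a scheme of \(h\)-mass at least
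\[
 \Bigl(1-\frac Cq\Bigr)\min\Bigl\{M,\frac{2-q^{-1/2}}{\gamma_q^*(h)+3/q}\Bigr\}.
\]
\end{enumerate}
\end{proposition}

We build the tree from finite blocks of nearly optimal entropy. Passing from one block to the next is expensive. We therefore divide the mass among \(4^q\) strands and renew only one strand at a time. The expense is then negligible at every level.

In this section, constants \(C\) depend only on \(M\) and \(\gamma\). Put
\[
 \bar\gamma_q=\sup_{p\ge q}\gamma_p(h)+\frac3q,\quad
 \theta_q=\min\Bigl\{M,\frac{2-q^{-1/2}}{\bar\gamma_q}\Bigr\}.
\]
Then \(\bar\gamma_q\) decreases to \(\gamma\), and \(\theta_q\) is nondecreasing. If \(M\gamma\le2\), then \(\theta_q\to M\). We use only parameters \(q\ge q_1\), where \(q_1\) is large in terms of \(h\) and \(M\). In particular, \(\bar\gamma_{q-1}\le\gamma+1\) and \(1/C\le\theta_{q-1}\le M\).

\subsection{Blocks}

Consider the triples \((q,y,v)\), where \(y\) is a \(q\)-pattern of length \(K\le5\cdot4^q(q+1)^2\), and the entries of \(v\in[1/y_K,1]^K\) are integer powers of \(\lambda\). For each triple, fix a finitely supported law that attains \(\Gamma_q(y,v)\) up to \(1/q\). For each tree in its support, fix a probability measure on generation \(K\) showing that the tree carries \(v\). We call these laws \emph{block laws} and enumerate them. There are finitely many for each \(q\), and they do not depend on \(h\) or \(M\).

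Given \(q\), such a pattern \(y\), and a large level \(b\), let \(u=u^h(y,\lambda b)\). Then \(u_j\ge1/y_j\). Round \(\min\{u_j,1\}\) up to a power \(v_j\) of \(\lambda\), and let \(Q'\) be the block law of \((q,y,v)\). Any tree carrying \(u\) also carries \(v\). Hence, for large \(b\),
\begin{equation}\label{eq:blocklaw}
 v_j\le\lambda^2b\,\kappa(\lambda by_j),\quad
 H_j:=H(Q'_j\mid P_j)\le(\bar\gamma_q-1/q)(y_j+q^3).
\end{equation}

We call the vertices of generation \(K\) \emph{leaves}. The description of \(P\) by upcrossings gives
\[
 P(z_K>k)\le(y_{K-1}/y_K)^k\le e^{-k/(q+2)},\quad k=0,1,\dots.
\]
Thus \(E_P\exp(z_K/(2q+4))\le e\). The entropy inequality \(E_{Q'}f\le H_K+\log E_Pe^f\) then yields \(E_{Q'}z_K\le(2q+4)(H_K+1)\).

A \emph{block with \(n\) roots} consists of \(n\) independent trees of law \(Q'\), conditioned on two requirements. For every \(j\le K\), the sum of \(\log(Q'_j/P_j)\) over their truncations is at most \(n(H_j+1)\). Their total number of leaves is at most \(n(E_{Q'}z_K+1)\). By the law of large numbers, the conditioning event has probability at least \(1/2\) for large \(n\). In that case:
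\begin{gather}
 \text{generations \(0,\dots,j\) have log-density at most \(n\bar\gamma_q(y_j+q^3)\) with respect to \(P_j^{\otimes n}\);}\label{eq:blockcost}\\
 \text{the block has at most \(Cqn(y_K+q^3)\) leaves.}\label{eq:leaves}
\end{gather}

\subsection{The renewal of strands}

Choose thresholds \(b_q\ge N_0\) such that every \(b\ge b_q\) has the following properties.
\begin{itemize}
\item We have \(\kappa(b)\ge3/(2b)\), and \eqref{eq:blocklaw} holds for all the \(q\)-patterns above.
\item For each block law with parameter \(q\), the conditioning event has probability at least \(1/2\) whenever \(n\ge\theta_q4^{-q-2}b\).
\item The number \(b^{1/100}\) exceeds \(100^q\) and \(M\). It also exceeds the index of every block law with parameter at most \(q\), and the size of every tree in its support.
\end{itemize}

\emph{The grid.}
Take an integer \(s_{-1}\ge b_{q_1}\), and let \(s_0/s_{-1}=s_1/s_0=1+1/q_1\). From generation \(1\) on, the grid is divided into \emph{rounds}. A round with parameter \(q\) consists of \(4^q\) \emph{epochs}. Each epoch has \(q^2\) steps of ratio \(1+1/q\), so it multiplies the level by a factor in \([e^{q/2},e^q]\). The first round has parameter \(q_1\). At the end of a round, the parameter increases by one if the level has reached \(b_{q+1}\), and otherwise stays the same. Thus \(q\to\infty\) and \(s_{j+1}/s_j\to1\).

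\emph{The tree.}
A round with parameter \(q\) begins with an ordered list of \(4^q\) strands, each of weight \(w=4^{-q}\). The \(i\)th strand is running a block that ends at the start of the \(i\)th epoch, and it is renewed during that epoch. To begin, the root has \(4^{q_1}\) children, and each follows a bare path until its epoch. We treat this path as a block with one root and one leaf.

Consider the renewal of a strand whose block has \(n\) roots. Let \(b'\) be the last level of the epoch, let \(q'\in\{q,q+1\}\) be the parameter of the next round, and put
\[
 w'=4^{-q'},\quad A=\lfloor\theta_qw'b'/n\rfloor,\quad n'=An.
\]
On the leaves of each of the \(n\) trees, place \(A'=Aw/w'\) tokens as follows. The \(k\)th token goes to the first leaf at which the cumulative mass of the fixed probability measure is at least \(k/A'\). The leaves that descend from a vertex are consecutive. Hence a vertex of generation \(j\) of the block has at most \(v_jA'+1\) tokens on its descendants.

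Give each leaf one child for each of its tokens. Each child continues as a bare path to the end of the epoch. Distribute the ends of these paths, in order, among \(w/w'\in\{1,4\}\) new strands, giving \(A\) from each old tree to each new strand. Append the new strands to the list for the next round.

Each new strand now runs an independent block with \(n'\) roots, from level \(b'\) to the start of its epoch in the next round. This block spans between \(4^q-1\) and \(5\cdot4^q\) epochs. Its levels divided by \(b'\) form a \(q\)-pattern, and we use the block law selected above for this pattern and the level \(b'\).

If the old block began at level \(b\), then \(n\le Mwb\) and \(b'\ge e^{q/2}b\). Thus \(A\ge q\). For the initial paths, this follows from the size of \(b_q\). Consequently,
\begin{equation}\label{eq:roots}
 (1-1/q)\theta_qw'b'\le n'\le\theta_qw'b',
\end{equation}
and \eqref{eq:blockcost} and \eqref{eq:leaves} apply to every block after the initial paths. This defines a law \(Q\) on infinite trees.

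\subsection{Mass and cost}

\begin{proof}[Proof of Proposition~\ref{prop:construct}]
Let generation \(j\) be produced in an epoch with parameter \(q\). Every block running at that time was created with a parameter \(p\in\{q-1,q\}\).

\emph{The mass.}
Give mass \(w/n\) to each root of a block of weight \(w\) with \(n\) roots. These masses are consistent, since \(w/n=A'w'/n'\). They define a probability measure on the rays of any tree in the support of \(Q\).

Suppose that the first round is over. A vertex of generation \(j\) on a renewal path has mass \(w'/n'\). Here \(b'\ge s_j\) and \(1/s_j\le\kappa(s_{j+1})\), so \eqref{eq:roots} bounds this mass by \(\kappa(s_{j+1})/((1-1/q)\theta_q)\).

Now take a vertex of generation \(j\) that lies in generation \(i\ge1\) of a block starting at level \(b\). Its mass is at most \(v_iw/n+w'/n'\), where the primes refer to the next renewal of this strand. Since \(s_{j+1}\le(1+1/p)s_j\), \eqref{eq:blocklaw} and \eqref{eq:roots} give
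\[
 \frac{v_iw}n\le\frac{(1+1/p)^2}{(1-1/p)\theta_p}\,\kappa(s_{j+1}),\quad
 \frac{w'}{n'}\le\frac C{b'}\le Ce^{-q/2}\kappa(s_{j+1}).
\]
In both cases the mass is at most
\begin{equation}\label{eq:mass}
 a_j=(1+C/q)\,\kappa(s_{j+1})/\theta_{q-1}.
\end{equation}

\emph{The cost.}
A truncated tree determines its own decomposition into blocks and paths. Hence \(Q_j/P_j\) is the product of the densities of the truncated blocks and the reciprocal probabilities of the prescribed offspring numbers.

By \eqref{eq:blockcost} and \eqref{eq:roots}, a running block of weight \(w\) that started at level \(b\) contributes at most \(\theta_p\bar\gamma_pw(s_j+p^3b)\) to the logarithm. The weights sum to at most one, so the terms involving \(s_j\) sum to at most
\[
 \min\{M\bar\gamma_{q-1},\,2-q^{-1/2}\}\,s_j.
\]
We charge the remaining contributions to the epochs that have begun. An epoch with parameter \(p\) and last level \(b'\), which renews a strand of weight \(w=4^{-p}\), is charged for three things.
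\begin{itemize}
\item The completed block costs at most \(Cp^3wb'\), by \eqref{eq:blockcost}.
\item The leaves and renewal paths cost at most \(Cp^4wb'\). Indeed, a vertex with \(\ell\) prescribed children costs at most \(\log2+\ell\log3\). There are at most \(Cp^4wb'\) leaves by \eqref{eq:leaves}, and at most \(Mwb'\) paths, each of length \(p^2\).
\item The terms with the factor \(p^3\) for the new blocks sum to at most \(Cp^3wb'\).
\end{itemize}
The quantity \(p^44^{-p}b'\) at least doubles from one epoch to the next. In the current epoch, \(b'\le e^qs_j\). The charges therefore total at most
\[
 Cq^4(e/4)^qs_j\le s_j/q.
\]
The root and the initial paths cost at most \(100^{q_1}\le s_j/q\). We conclude that
\begin{equation}\label{eq:cost}
 \log\|Q\|_j\le\bigl(\min\{M\bar\gamma_{q-1},\,2-q^{-1/2}\}+2/q\bigr)s_j.
\end{equation}

\emph{The scheme conditions.}
We have \(g_j\ge s_j/(q+1)\ge s_j^{9/10}\). By \eqref{eq:roots}, the running blocks have at most \(Ms_j\) roots in total, and each of their trees has at most \(s_j^{1/100}\) vertices. There are at most \(M(e/4)^qs_j\) renewal paths and \(4^{q_1}\) initial paths. Hence \(z_j\le s_j^{11/10}\). Finally, \(2s_{j-2}\ge(2-4/q)s_j\), so \eqref{eq:cost} gives
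\[
 2s_{j-2}-\log\|Q\|_j\ge(q^{-1/2}-6/q)s_j\ge s_j/q\ge s_j^{9/10}.
\]
These estimates also hold for the generations before the first epoch, with \(q=q_1\). Thus \((s,Q)\) is a scheme. If \(M\gamma\le2\), then \eqref{eq:mass} and \eqref{eq:cost} give the properties in (i).

\emph{A constant parameter.}
For (ii), keep the parameter equal to \(q=q_1\) in all rounds. Every block then spans exactly \(4^q-1\) epochs, so only the pattern defining \(\gamma_q^*(h)\) occurs. We may therefore use \(\gamma_q^*(h)+3/q\) in place of \(\bar\gamma_q\) and \(\bar\gamma_{q-1}\), and let \(\theta_q\) and \(\theta_{q-1}\) both equal the minimum in (ii). All the estimates remain valid, and \eqref{eq:mass} gives the required mass.

\emph{The families.}
For fixed integers \(q_1\) and \(s_{-1}\), collect all the schemes obtained with these initial values, over all choices of \(h\), \(M\) and the thresholds. An initial part of level \(s_j\le N\) is determined by \(j\) and by data for each epoch that has begun. These data are \(q\), \(q'\), \(A\), and the indices of at most four block laws. All of these integers are at most \(N\), and at most \(\log N\) epochs have begun. The number of such initial parts is thus at most \(\exp(C'\log^2N)\), with \(C'\) absolute. This is at most \(e^{\sqrt N}\) for \(N\ge N_0\). Hence each collection is a family.
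\end{proof}

\section{The spectrum and the maximal mass}\label{sec:spectrum}

Let \(\Omega_*\) be the event of probability one on which \eqref{eq:ZZ} and Proposition~\ref{prop:upper} hold, and on which Proposition~\ref{prop:realize} holds for each of the countably many families in Proposition~\ref{prop:construct}. The arguments below take place on \(\Omega_*\).

\subsection{Exact masses}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let \(\Lambda(h)=4\) and \(\gamma=\gamma(h)\). By \eqref{eq:ZZ}, some \(L_x([0,1])\) has positive measure, so Proposition~\ref{prop:upper} gives \(\gamma<\infty\). If \(\gamma=0\), Propositions~\ref{prop:realize} and~\ref{prop:construct}(i) would give arbitrarily large masses, contrary to \eqref{eq:ZZ}. Thus \(m_h=2/\gamma\) is positive and finite.

If \(\HH^h(L_x)>M\), then \(\HH^h(L_x([0,T]))>M\) for some integer \(T\). By Proposition~\ref{prop:upper}, no point has mass greater than \(m_h\), and
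\begin{equation}\label{eq:dimupper}
 \dimH\{x:\HH^h(L_x)>M\}\le2-M\gamma,\quad0<M\le m_h.
\end{equation}
Letting \(M\) increase to \(m\) gives \(\dimH\mathcal T^h_m(I)\le2-m\gamma\).

Now let \(0<m\le m_h\), and choose \(J\in\mathcal I\) with \(J\subseteq I\) and \(B(J)\subseteq U\). Apply Proposition~\ref{prop:realize} on \(J\) to the scheme of Proposition~\ref{prop:construct}(i) with \(M=m\). We obtain a nonzero measure \(\nu\) supported in \(\mathcal T_m^h(J)\subseteq U\), with finite \(\alpha\)-energy for all \(0<\alpha<2-m\gamma\). If \(m=m_h\), every point of its support lies in \(\mathcal X^h_m(I)\), and we are done.

If \(m<m_h\), the energy bounds imply that \(\nu\) vanishes on every set of dimension less than \(2-m\gamma\). Apply \eqref{eq:dimupper} along a sequence \(M\) decreasing to \(m\). It follows that \(\nu\)-almost every \(x\) satisfies
\[
 m\le\HH^h(L_x(J))\le\HH^h(L_x(I))\le\HH^h(L_x)\le m.
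\]
Thus \(\mathcal X^h_m(I)\cap U\) has full \(\nu\)-measure, and its dimension is at least \(2-m\gamma=2(1-m/m_h)\). This proves (ii). Since unvisited points have mass zero, (i) follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:formula}]
We must show that \(\gamma_q^*(h)=\gamma+O(q^{-1/2})\). For every \(M<2/\gamma\), the set in Proposition~\ref{prop:upper} is nonempty, so \(\beta_q\le2\). Letting \(M\) increase to \(2/\gamma\) gives
\[
 \gamma_q^*(h)\le\gamma_q(h)\le\gamma+O(q^{-1/2}).
\]
Conversely, apply Propositions~\ref{prop:construct}(ii) and~\ref{prop:realize}(i) with \(M=3/\gamma\). No mass exceeds \(2/\gamma\), so
\[
 \Bigl(1-\frac Cq\Bigr)\min\Bigl\{\frac3\gamma,\frac{2-q^{-1/2}}{\gamma_q^*(h)+3/q}\Bigr\}\le\frac2\gamma.
\]
For large \(q\), the minimum must be its second term. Hence \(\gamma_q^*(h)\ge\gamma-O(q^{-1/2})\).
\end{proof}

\subsection{An oscillating gauge}\label{sec:oscillating}

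\begin{proof}[Proof of Theorem~\ref{thm:oscillating}]
Fix a path in \(\Omega_*\). By Theorem~\ref{thm:main}, some \(E=L_x([0,1])\) has \(\HH^{h_0}(E)=m_B\). We construct a gauge \(h\) with \(\Lambda(h)=1\) and \(\widetilde\HH^h(E)\ge\frac65m_B\). Proposition~\ref{prop:upper}, applied to \(4h\), then gives \(m_h\ge\frac65m_B\). The gauge is chosen using the path, but \(m_h\) is a deterministic function of \(h\), so this proves the theorem.

For a compact set \(F\) with \(w=\HH^{h_0}(F)\in(0,\infty)\), let \(N(F,r)\) be the least number of closed intervals of length \(r\) that cover it. Put \(c(F,r)=h_0(r)N(F,r)\). We claim that, as \(r\to0^+\),
\begin{equation}\label{eq:twoscales}
 c(F,r)\ge w-o(1),\quad c(F,r)+\tfrac32c(F,r^{3/2})\ge3w-o(1).
\end{equation}
The first inequality is immediate. For the second, take optimal covers at both scales, and assign each short interval to a long one that it meets. If a long interval receives \(d\) short ones, either keep these or replace them by one interval of length \(3r\). Since \(d\) is an integer, the cheaper option costs at most
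\[
 (1+o(1))h_0(r)\min\{1,2d/3\}\le(1+o(1))h_0(r)(1+d)/3.
\]
Summation proves \eqref{eq:twoscales}. Both inequalities remain true when \(c\) is replaced by \(\bar c=\min\{c,2w\}\).

We define a sequence \(r_k\) decreasing to \(0\), starting from \(r_0=1/2\). Given \(r_{k-1}\), choose \(n\) so that \(w=m_B/n\) satisfies \(4w\le h_0(r_{k-1})\). The measure \(\HH^{h_0}|_E\) has no atoms. We can therefore divide \([0,1]\) into consecutive closed intervals \(I_1,\dots,I_n\) such that each \(E_i=E\cap I_i\) has measure \(w\). Sum the second inequality in \eqref{eq:twoscales}, with \(\bar c\), over these sets. For every small \(r\), one of the choices \(r_k=r\) and \(r_k=r^{3/2}\) gives
\[
 \sum_{i=1}^n\bar c(E_i,r_k)\ge\tfrac65m_B-1/k.
\]
We take \(r\) so small that also \(2nh_0(r_k)\le1/k\) and \(r_k^{1/k}<\min\{r_{k-1},|I_1|,\dots,|I_n|\}\). Define
\[
 h(0)=0,\quad h(r)=h_0(r_k)\quad\text{for }r_{k+1}\le r<r_k.
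\]
This is a gauge with \(h\ge h_0\). Letting \(r\) increase to \(r_k\) shows that \(\Lambda(h)=1\).

Fix \(C>1\), and cover \(E\) by intervals with lengths in \([\delta^C,\delta]\). Choose \(k\) with \(r_{k+1}\le\delta^C<r_k\), and use the division from step \(k\). For small \(\delta\), we have \(k\ge C\), so \(\delta<r_k^{1/k}\).

A covering interval of length at least \(r_k\) costs \(h_0(r_{k-1})\ge4w\) and meets at most two of the \(I_i\). It thus pays for the terms \(\bar c(E_i,r_k)\le2w\) of the sets it meets. Every other covering interval costs \(h_0(r_k)\). If \(I_i\) meets only intervals of this second kind, at least \(N(E_i,r_k)-2\) of them lie in its interior. The total cost is therefore at least
\[
 \sum_{i=1}^n\bar c(E_i,r_k)-2nh_0(r_k)\ge\tfrac65m_B-2/k.
\]
Since \(k\to\infty\) as \(\delta\to0^+\), we obtain \(\widetilde\HH^h(E)\ge\frac65m_B\).
\end{proof}

\end{document}
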